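\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{defn}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\note}{\noindent{\bf Note:} }
\newcommand{\done}{$\Diamond$}
\begin{document}

\title{Symplectic Rational Blow-Downs Along Hyperbolic Three-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The rational blow-down of R. Fintushel and R. Stern \cite{FS}, extended by J. Park \cite{Park}, trades a negative definite linear plumbing $C_{p,q}$ for a rational homology ball. M. Symington \cite{Sym} showed that the trade can be made symplectically. What makes this possible is a single contact three-manifold with two fillings, the plumbing and the ball.

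Other such pairs have been sought mainly among plumbings. Those coming from smoothings of surface singularities were studied in \cite{SSW} and \cite{BS}. Their classification was recently completed in \cite{BPSS} and \cite{PS}, and their boundaries are all Seifert fibered. M. Beke, O. Plamenevskaya and L. Starkston \cite{BPS} found symplectic examples with two nodes which do not come from smoothings. J. Etnyre, B. Ozbagci and B. Tosun \cite{EOT1}, \cite{EOT2} studied symplectic rational balls bounded by Seifert fibered spaces. In all of this work the boundary is a graph manifold.

L. Roberts \cite{Rob} proved a blow-down formula for the Ozsv\'ath--Szab\'o invariants which reaches well beyond plumbings. It applies to the negative definite manifold bounded by the branched double cover of any alternating slice knot. He singled out a family of such knots $K_n$, with $K_3=9_{41}$. He checked by computer that the cover of $9_{41}$ is hyperbolic, expected the same of the later ones, and left open whether they give symplectic operations.

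This paper answers that question, and the answer depends on the orientation. For every $n\geq 3$ the cover is hyperbolic. With one orientation its negative definite manifold can be blown down symplectically, and we determine exactly which first Chern classes allow this. With the other orientation no Stein structure allows it (Theorem \ref{thm:family}). A complicated boundary would mean little by itself, since one can attach the same Stein handles to both sides of a known blow-down. We show that the new operations do not arise this way: for $n\neq 4$ the piece contains no symplectic plumbing that can be blown down, and its boundary has no minimal filling of intermediate size.

Both halves of the answer come from general results. On the positive side, any cyclic sequence of Park's plumbings can be fused into a new symplectic blow-down, whose boundary is hyperbolic when the plumbings are large (Theorem \ref{thm:neck}). On the negative side, an alternating link gives two negative definite manifolds, one for each orientation, and one of them can be blown down only if its second Betti number is strictly smaller than that of the other (Theorem \ref{thm:orient}). We do not obtain a classification of all the alternating links which give symplectic blow-downs.

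The operation in question is the following.

\begin{defn}
Let $(X,J)$ be a Stein domain whose boundary is a rational homology sphere. We say that $(X,J)$ can be blown down if its contact boundary has a strong symplectic filling $B$ which is a rational homology ball.
\end{defn}

If $(X,J)$ is then a convex piece of a symplectic manifold $Z$, the usual gluing along contact boundaries makes $(Z-X)\cup B$ symplectic.

We first recall the negative definite manifolds and give a description of them which needs no diagram. Next we present them as Lefschetz fibrations. The construction and the obstruction follow, and then we turn to Roberts' examples. Standard facts about Lefschetz fibrations are collected in an appendix.

\section{Negative Definite Manifolds from Alternating Links}

Let $\Ga$ be a connected plane graph with $N+1$ vertices and $c\geq 1$ edges, having no loops or bridges. It is the black graph of a reduced alternating diagram of a link. Let $X(\Ga)$ be the handlebody with a dotted circle for every vertex but one, and a $-1$-framed circle for every edge, looping through the dotted circles at its ends. Let $\La=\La(\Ga)\subset\Z^c$ be the lattice of integer flows on $\Ga$, with the standard positive inner product. Its rank is $b=c-N$.

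\begin{prop}\label{prop:OS}\cite{Doub}
$X(\Ga)$ is simply connected and has intersection lattice $-\La$. Its boundary $Y$ is the branched double cover of the link, and is an $L$-space. For every $\mathfrak{s}\in Spin^c(Y)$,
$$d(Y,\mathfrak{s})=\max_K \frac{b-|K|^2}{4},$$
where $K\in\La^*$ runs over the first Chern classes of the extensions of $\mathfrak{s}$. These form a coset of $2\La$.
\end{prop}

The dual graph gives $X(\Ga^*)$, with boundary $-Y$ and $b_2=N$. The lattice $\La(\Ga^*)$ is generated by the vertices of $\Ga$, with the Laplacian of $\Ga$ as Gram matrix. We will also use that $d(Y,\mathfrak{s})=0$ when $\mathfrak{s}$ extends over a rational homology ball \cite{AbsG}.

The definition of $X(\Ga)$ extends to any connected graph embedded in $S^3$. Remove a small open ball around each vertex and double the result along its boundary. This gives $\#^N S^1\times S^2$, in which the edges double to a link. Any framing of the edges doubles to the same framing of this link, because a twist on one side is cancelled by its mirror image. Fill in $\natural^N S^1\times B^3$, which can be done in only one way, and attach $2$-handles along the link with framing $-1$ relative to the doubled framing. The result depends only on the isotopy class of the graph.

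For a plane graph this recovers the handlebody above. Indeed, draw the dotted circles in the plane of $\Ga$, and draw the other circles symmetrically with respect to that plane. The reflection extends over $0$-surgery on the dotted circles. Each half of the surgered manifold is $S^3$ with $N+1$ balls removed, and contains a planar copy of the edges.

\begin{lemma}\label{lem:taut}
Let $J$ be a Stein structure on $X(\Ga)$, let $K=c_1(J)$, and put
$$\chi(z)=\tfrac12\big(|z|^2-K(z)\big),\qquad z\in\La .$$
Then $\chi(z)\geq 1$ for $z\neq 0$, and equality can hold only if $z$ is a simple cycle. In particular $K$ is the unique shortest element of $K+2\La$.
\end{lemma}

\pf A simple cycle bounds a disc in $S^3$ whose interior misses $\Ga$. The double of this disc is a planar surface, which the cores of the $2$-handles cap off to an embedded sphere. The adjunction inequality for Stein domains \cite[Theorem 11.4.7]{GS} gives $|K(z)|\leq |z|^2-2$, so $\chi(z)\geq1$. Any flow is a sum of simple cycles which traverse common edges in the same direction. The first claim follows from
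\begin{equation}\label{eq:add}
\chi(y+z)=\chi(y)+\chi(z)+y\cdot z .
\end{equation}
The second follows from $|K-2z|^2=|K|^2+8\chi(z)$. \done

\section{Stein Structures from Chords}

Mark $N+1$ points on the boundary of a disc $\Delta$, and choose disjoint small arcs of $\partial\Delta$ around them. Glue two copies of $\Delta$ along these arcs. The result $P$ is a sphere with $N+1$ holes, one for each gap between consecutive points. The chord joining marked points $u$ and $v$ doubles to a homologically nontrivial simple closed curve in $P$. We write $[uv]$ for the right-handed Dehn twist about it. Chords which do not cross in the interior of $\Delta$ give commuting twists.

Suppose $a,b,c,d$ occur in this order around the circle, in either direction. Their quadrilateral doubles to a four-holed sphere, and the lantern relation reads
\begin{equation}\label{eq:lantern}
[ab][bc][cd][da]=[ac]\,t\,[bd].
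\end{equation}
Here $t$ is a right-handed twist about a third homologically nontrivial curve. Each factor on the left commutes with every factor in the relation.

A word $w$ in the twists $[uv]$ defines a Lefschetz fibration over the disc with fiber $P$, and so a Stein domain $(X(w),J_w)$. It also defines a graph $\Ga(w)\subset S^3$. Regard $\partial\Delta$ as the binding of the trivial open book of $S^3$, and draw the chords of $w$ in successive pages.

\begin{lemma}\label{lem:chord}
If $\Ga(w)$ is connected, then $X(w)\cong X(\Ga(w))$. Order the marked points by cutting the circle at a gap, and direct every edge from its smaller to its larger end. Then, up to one overall sign, $c_1(J_w)(z)=\sum_e z_e$ for every flow $z$.
\end{lemma}

\pf The reflection of $P$ induces a reflection of $\partial(P\times D^2)$. Each half is
$$(\Delta\times S^1)\cup(\text{gaps}\times D^2),$$
which is $S^3$ with a ball removed around each marked point. The vanishing cycles are the doubles of the edges of $\Ga(w)$, and the page framing is a doubled framing. This proves the first claim.

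Embed $P$ in the plane, with the chosen gap as its outer boundary. Identify $H_1(P)$ with the integer functions of sum zero on the marked points, by sending the hole between consecutive points $u<v$ to $\delta_u-\delta_v$. For any $u<v$, the curve of $[uv]$, oriented counterclockwise, then has class $\delta_u-\delta_v$ and winding number $1$. Now apply (A1) of the appendix. \done

\section{Blowing Down Necklaces}

A {\em bead} is a graph drawn with noncrossing chords in a disc, parallel edges being allowed, with four distinguished vertices $h,m,r,s$ in cyclic order. It consists of the edges $mr$ and $sh$, a graph $A$ on the arc from $h$ to $m$, and a graph $A'$ on the arc from $r$ to $s$. The beads are the square $hmrs$ and the graphs obtained from it by repeating two moves:
\begin{enumerate}
\item[(a)] subdivide $mr$ at a new vertex $m'$, add an edge $rs$, and use $m'$ in place of $m$;
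\item[(b)] subdivide $sh$ at a new vertex $s'$, add an edge $hm$, and use $s'$ in place of $s$.
\end{enumerate}
Each move adds an edge in series to one of $A,A'$ and an edge in parallel to the other. So these networks have reciprocal electrical resistances. By the Euclidean algorithm, for each coprime pair $p>q>0$ there is one bead in which $A$ has resistance $(p-q)/q$. Its handlebody is Park's plumbing $C_{p,q}$. For instance the square gives $(-4)$, move (a) turns this into $(-5,-2)$, and move (b) then gives $(-3,-5,-2)$.

The ordinary blow-down of $C_{p,q}$ is a monodromy substitution built from lanterns, as was shown in \cite{EG} and \cite{EMV}. We need a form of it which keeps track of two of the factors.

\begin{lemma}\label{lem:bead}
Let $W$ be the product of the twists along the edges of a bead with $v$ vertices. Then $W=\psi\,[hr]\,[ms]$, where $\psi$ is a product of $v-3$ right-handed twists about homologically nontrivial curves.
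\end{lemma}

\pf For the square this is (\ref{eq:lantern}), after conjugating $t$ past $[hr]$. For move (a), the lantern relation for $m,m',r,s$ is
$$[mm'][m'r][rs][ms]=[mr]\,t\,[m's].$$
The new product is therefore
$$W[mr]^{-1}[mm'][m'r][rs]=W[ms]^{-1}\,t\,[m's]=\psi\,[hr]\,t\,[m's].$$
Conjugating $t$ past $[hr]$ gives the required form. For move (b), the relation for $s,s',h,m$ gives $\psi\,[hr]\,t\,[ms']$ in the same way. \done

Take $n\geq3$ beads, of types $(p_i,q_i)$ with $i\in\Z/n$. Delete the edge $sh$ from each. Identify all the vertices $h$, and identify the vertex $s$ of the $i$-th bead with the vertex $r=r_{i+1}$ of the next. We call the result a {\em necklace}. It is a wheel with hub $h$ and rim $r_1,\dots,r_n$, in which the spoke $hr_i$ has been replaced by a network of resistance $p_i/q_i$, and the rim edge $r_ir_{i+1}$ by one of resistance $q_i/(p_i-q_i)$.

\begin{thm}\label{thm:neck}
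Let $\Ga$ be a necklace. Then $X(\Ga)$ has a Stein structure which can be blown down, the ball being Stein, and
$$b_2(X(\Ga))=\sum_i b_2(C_{p_i,q_i}).$$
For each $n\geq3$ there is a $p_0$ such that $\partial X(\Ga)$ is hyperbolic whenever all $p_i\geq p_0$.
\end{thm}

\pf Put $h$ first on the circle, followed by $r_1,\dots,r_n$ in any order. Set $\kappa_i=1$ if $r_i<r_{i+1}$, and $\kappa_i=-1$ otherwise. Every nonconstant sign vector $\kappa$ arises from some order. Insert the other vertices so that those of the $i$-th bead occur in their cyclic order if $\kappa_i=1$, and in the reverse order if $\kappa_i=-1$. Chords of different beads are allowed to cross.

Let $u_i$ be the product of the twists along the remaining edges of the $i$-th bead, and put $w=u_1\cdots u_n$. If the bead has $v_i$ vertices, Lemma \ref{lem:bead} gives
$$u_i=[hr_i]\;\psi_i\;[hr_{i+1}]^{-1},$$
where $\psi_i$ is a product of $v_i-2$ right-handed twists about homologically nontrivial curves. The product telescopes:
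\begin{equation}\label{eq:neck}
w=[hr_1]\;\psi_1\cdots\psi_n\;[hr_1]^{-1}.
\end{equation}
So $w$ is also a product of $\sum(v_i-2)$ right-handed twists about such curves. The necklace has $1+n+\sum(v_i-3)$ vertices, so this number of twists is $N$.

Let $B$ be the Lefschetz fibration given by (\ref{eq:neck}). By (A1), $B$ and $X(w)$ are Stein fillings of the same contact manifold. The manifold $B$ has one $0$-handle, $N$ $1$-handles and $N$ $2$-handles. Its boundary is a rational homology sphere, since the flow lattice is nondegenerate, and $H_1(\partial B)\to H_1(B)$ is onto. Hence $b_1(B)=0$, and the Euler characteristic gives $b_2(B)=0$.

Next we show that $\Ga(w)$ is the plane graph $\Ga$. The chords of the $i$-th bead are disjoint, so we may draw them in a single page. They lie in the polygon spanned by the vertices of the bead. The diagonal $hr_i$ cuts this polygon into a part $Q_i'$ containing the spoke network and a part $Q_i$ containing the rim network. The chord $hr_{i+1}$ is a side of $Q_i$.

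Let $R_i$ be the bigon swept out by $hr_{i+1}$ as it turns from the $i$-th page to the next. The sets $Q_i$ and $R_i$ lie in successive pages and sectors, so their union is an embedded disc with center $h$. The flap $Q_i'$ meets this disc only along $hr_i$. Shrink it into a neighborhood of that chord and fold it onto $R_{i-1}$. This isotopy places $\Ga(w)$ on the disc as the necklace. By Lemma \ref{lem:chord}, $X(w)\cong X(\Ga)$. The formula for $b_2$ follows by counting edges and vertices.

Finally, the link of $\Ga$ is obtained from the link of the wheel by replacing its $2n$ crossings with rational tangles. The fractions of these tangles are the resistances of the networks, up to sign and inversion. Remove the $2n$ tangle balls, and give the remaining arcs of the link cone angle $\pi$. The resulting orbifold is the double of the ideal $n$-gonal antiprism with right dihedral angles, which exists in hyperbolic space for $n\geq3$ \cite{Th}. Its double branched cover is therefore a cusped hyperbolic manifold depending only on $n$. The manifold $\partial X(\Ga)$ is a Dehn filling of it, and the slopes leave every finite set as the $p_i$ grow. Thurston's Dehn surgery theorem \cite{Th} completes the proof. \done

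\note One can think of (\ref{eq:neck}) as borrowing the twist $[hr_1]$. It closes up the last bead, whose blow-down produces the twist that closes up the bead before it. Going once around the necklace returns the borrowed twist.

\section{The Choice of Orientation}

\begin{thm}\label{thm:orient}
Suppose that $X(\Ga)$ has a Stein structure whose $Spin^c$ structure on the boundary extends over a smooth rational homology ball. Then
$$b_2(X(\Ga))<b_2(X(\Ga^*)).$$
\end{thm}

\note The first step below is the cubiquity condition of J. Greene, S. Jabuka and B. Owens \cite{GJ}, \cite{GO}. The count in the second step is of the kind used for trees in \cite{SSW}. The last two steps use the familiar uncrossing of minimal cuts. Since the two Betti numbers add up to $c$, we must prove that $2b<c$.

\pf {\em Step 1: the lattice.} Let $B$ be the ball and $K$ the first Chern class of the Stein structure. Donaldson's theorem \cite{Don}, applied to $X(\Ga)\cup-B$, gives an isometric embedding $x=(x_1,\dots,x_b)$ of $\La$ in $\Z^b$. We regard $\La\subset\Z^b\subset\La^*$.

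Every vector of $\Z^b$ with odd entries comes from a $Spin^c$ structure on the closed manifold, and its restriction to $Y$ has $d=0$. By Proposition \ref{prop:OS}, the shortest elements of its coset of $2\La$ have norm $b$. They have odd entries, so they lie in $\{\pm1\}^b$.

By hypothesis $K$ is such an odd vector, and by Lemma \ref{lem:taut} it is shortest in its coset. We may choose signs so that $K=\one=(1,\dots,1)$. Then
$$\chi(z)=\sum_j \tfrac12\,x_j(z)\big(x_j(z)-1\big).$$
Fix an index $j$, which we call a {\em label}. There is a $y\in\La$ with $\one+2e_j-2y\in\{\pm1\}^b$. So $x_j(y)\in\{1,2\}$, and the other entries of $y$ are $0$ or $1$. Since $\chi(y)\geq1$, we have $x_j(y)=2$ and $\chi(y)=1$. By Lemma \ref{lem:taut}, $y$ is a simple cycle.

{\em Step 2: the weak inequality.} Identify each face of $\Ga$ with its oriented boundary, and each set of faces with the sum of its members. The sum of all the faces is zero. Every simple cycle is the sum of the faces on its left. So the values of $x_j$ on the faces add up to $2$ on some set, and to $-2$ on its complement. Hence $\sum_F x_j(F)^2\geq4$, and
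$$2c=\sum_F|F|^2\geq 4b .$$
Suppose that equality holds. Then every label takes the value $1$ on two faces and $-1$ on two faces, and vanishes on the rest. We call these its plus faces and its minus faces.

{\em Step 3: a smallest set.} Write $e(S,T)$ for the number of edges shared by disjoint sets of faces, so that $S\cdot T=-e(S,T)$. From (\ref{eq:add}), for any two sets,
\begin{equation}\label{eq:sub}
\chi(S)+\chi(T)=\chi(S\cap T)+\chi(S\cup T)+e(S-T,T-S).
\end{equation}
Every nonempty proper set has $\chi\geq1$. Call a set {\em tight} if $\chi=1$. On a tight set exactly one label has a value other than $0$ or $1$, and that value is $-1$ or $2$. If two tight sets meet and do not cover all the faces, then by (\ref{eq:sub}) their intersection and union are tight, and their differences share no edge.

Call a tight set {\em positive for $j$} if $x_j$ has the value $2$ on it. Such a set contains both plus faces of $j$ and neither minus face. By Step 1 there is one for every label. Among all positive sets and their complements choose a set $S$ with the fewest faces. Replacing $K$ by $-K$ and $x$ by $-x$ exchanges positive sets with their complements, so we may assume that $S$ is positive, for a label $i$. Every tight proper subset of $S$ then has exactly one label with value $-1$, and none with value $2$. For each label $j$ let $S_j$ be a minimal positive set for $j$.

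Call a label {\em mixed} if it has a minus face in $S$. The label $i$ is not mixed. The set $S$ has at least two faces, and some two of them are adjacent, since otherwise $\chi(S)\geq 2$. These have negative inner product, so mixed labels exist.

Let $j$ be mixed. Since $x_j(S)\geq0$, it has a plus face in $S$, and $S$ meets $S_j$. The complement of $S_j$ is not contained in $S$: it would equal $S$ by minimality, whereas $S$ meets $S_j$. So $P_j=S\cap S_j$ is tight. It is a proper subset of $S$, so $x_j(P_j)\leq 1$. It follows that $j$ has exactly one plus face $j^+$ and exactly one minus face $j^-$ in $S$. We have $j^+\in P_j$ and $j^-\notin P_j$.

Let $l=\lambda(j)$ be the label with $x_l(P_j)=-1$. It is mixed and different from $j$, with $l^-\in P_j$ and $l^+\in S-P_j$. Since $x_l(S_j)\geq0$, the other plus face of $l$ lies in $S_j-S$, and its other minus face lies outside $S\cup S_j$. Therefore $S_l\cap(S\cup S_j)$ is tight and positive for $l$. By minimality,
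$$S_l-S\subset S_j-S .$$

{\em Step 4: a cycle of labels.} Choose a cycle of the map $\lambda$. Name its labels by $a\in\Z/k$, with $\lambda(a)=a+1$ and $k\geq2$. By the last inclusion, the nonempty set $O=S_a-S$ does not depend on $a$. It shares no edge with any $S-P_a$.

The intersection of all the $S_a$ is tight, and equals $O\cup\bigcap P_a$. If $\bigcap P_a$ were empty, then $O$ would be tight and would share no edge with $S$. This would give $\chi(S\cup O)=2$, although $S\cup O=S\cup S_a$ is tight. So the $P_a$ have a face in common, and all their unions and intersections are tight.

Put $C_a=S-P_a$, and let $C$ be any nonempty union or intersection of these sets. Then $S-C$ is a tight proper subset of $S$. So $C$ contains a plus face of $i$, and there is exactly one mixed label $p=p(C)$ with $p^+\in C$ and $p^-\notin C$. Clearly the label of a union or an intersection is the label of one of the sets involved. We also know that
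$$p(C_a)=a+1,\qquad a^-\in C_a,\qquad a^+\notin C_a .$$

We claim that $C_a$ and $C_{a+1}$ are disjoint. Suppose not. The last two properties, for $C_{a+1}$, show that $a+1$ is the label neither of their union nor of their intersection. So $a+2$ is the label of both. Then $(a+2)^+\in C_a$ and $(a+2)^-\notin C_a$, which gives $a+2=p(C_a)=a+1$. This is impossible.

Consequently the $C_a$ contain the two plus faces of $i$ alternately. So $k$ is even, and the $C_a$ with $a$ even have a nonempty intersection. Its label is $a+1$ for some even $a$, and so $(a+1)^+\in C_{a+2}$. But $(a+1)^-$ lies in $C_{a+1}$, and hence not in $C_{a+2}$. Thus $a+1=p(C_{a+2})=a+3$, and $k=2$. Now $C_0\cup C_1$ contains both $0^-$ and $1^-$, although its label must be $0$ or $1$. This contradiction shows that $2b<c$. \done

\begin{cor}
At most one of $X(\Ga)$ and $X(\Ga^*)$ has a Stein structure which can be blown down. Neither does if the diagram has as many black regions as white regions.
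\end{cor}

It is asked in \cite{EOT2} whether $S^3$ is the only manifold which bounds a symplectic rational homology ball with both orientations. By the corollary, the contact structures coming from these two handlebodies never give a counterexample.

\section{Examples}

Let $\Ga_n$ be the necklace of $n$ squares. Its edges are $hm_i$, $m_ir_i$ and $r_ir_{i+1}$, so it is a wheel with each spoke subdivided once. This is the Tait graph of Roberts' knot $K_n$. Put $X_n=X(\Ga_n)$, $X_n^*=X(\Ga_n^*)$ and $Y_n=\partial X_n$. In \cite{Rob}, $X_n^*$ is the manifold with $n$ handles of framing $-3$ and $n$ of framing $-2$, and $X_n$ is the one belonging to the mirror of $K_n$.

The pentagons $F_i=(h,m_i,r_i,r_{i+1},m_{i+1})$ form a basis of $H_2(X_n)$. For $\epsilon=\pm1$ and $\kappa\in\{\pm1\}^{\Z/n}$, define $K^\epsilon_\kappa\in H^2(X_n)$ by
$$K^\epsilon_\kappa(F_i)=2\kappa_i-\kappa_{i+\epsilon}.$$

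\begin{thm}\label{thm:family}
Let $n\geq3$.
\begin{enumerate}
\item $Y_n$ is hyperbolic, and its volume tends to infinity with $n$.
\item A class in $H^2(X_n)$ is the first Chern class of a Stein structure which can be blown down if and only if it is $K^\epsilon_\kappa$ with $\kappa$ nonconstant.
\item Let $n\neq4$, and let $J$ be one of the Stein structures given by Theorem \ref{thm:neck}. Every minimal strong filling of its contact boundary has $b_2=0$ or $b_2=n$. No connected plumbing of symplectic spheres in $(X_n,J)$ can be blown down.
\item No Stein structure on $X_n^*$ can be blown down.
\end{enumerate}
\end{thm}

For $n=3$ there are twelve classes in (2). They account for all the $Spin^c$ structures on $\Sigma(\overline{9}_{41})$ with $d=0$ found in \cite{Rob}, except for the spin structure. Part (4) is immediate from Theorem \ref{thm:orient}, since $b_2(X_n^*)=2n$ and $b_2(X_n)=n$. We take the other parts in turn.

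{\bf I. Hyperbolicity.} We identify $Y_n$ with a cyclic branched cover; descriptions of this kind are known, see \cite{MV}. The diagram of $K_n$ is invariant under a rotation of order $n$, whose axis passes through the hub and the outer region. The quotient diagram has a graph consisting of two bridges and a loop, so it is an unknot $K_1$. The two regions have opposite colors, so the axis has odd linking number with $K_1$. Its preimage in $\Sigma(K_1)=S^3$ is therefore a knot $\gamma$, which does not depend on $n$.

Taking the two branched covers in the opposite order shows that $Y_n$ is the $n$-fold cyclic branched cover of $\gamma$. For $n=2$ the handlebody is the plumbing $(-5,-2)$, so the double cover of $\gamma$ is $\pm L(9,2)$. By \cite{HR}, $\gamma$ is the corresponding two-bridge knot, which is $6_1$ or its mirror. This knot is hyperbolic and is not the figure eight. By the orbifold theorem \cite{BP}, its cyclic branched covers of order $n\geq3$ are hyperbolic. By orbifold Dehn filling, $\mathrm{vol}(Y_n)/n$ tends to the volume of its complement. This proves (1).

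{\bf II. A lattice computation.} Parts (2) and (3) both rest on the following lemma.

\begin{lemma}\label{lem:embed}
Suppose vectors $h,m_i,r_i\in\Z^M$ have the Laplacian of $\Ga_n$ as Gram matrix, and no coordinate vanishes on all of them. Then one of the following holds.
\begin{enumerate}
\item[(i)] $M=2n$, and for some $\epsilon=\pm1$ and some orthonormal basis $e_i,e_i'$,
$$m_i=e_i-e_i',\qquad r_i=e_i'-e_{i+\epsilon}-e'_{i+\epsilon}.$$
\item[(ii)] $M=3n$, or else $n=4$ and $M=11$.
\end{enumerate}
\end{lemma}

\pf The vector $h$ is minus the sum of the others. The $m_i$ are orthogonal and have norm $2$, so their supports are equal or disjoint. They are distinct modulo $2$, because $r_i\cdot m_i=-1$ and $r_i\cdot m_j=0$ for $j\neq i$. So we may write $m_i=e_i-e_i'$, with all these basis vectors distinct.

Since $r_i$ has norm $3$, we may arrange that $r_i=e_i'+u_i$, where $u_i$ has norm $2$ and does not involve $e_i$ or $e_i'$. As $r_i$ is orthogonal to the other $m_j$, there are two possibilities. Either $u_i=\pm(e_j+e_j')$ for some $j\neq i$, in which case we say that $i$ points to $j$, or $u_i$ involves none of the $e_j,e_j'$.

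Suppose that $i$ points somewhere, and let $l=i\pm1$. Then $u_i\cdot u_l$ is even and $r_i\cdot r_l=-1$. So exactly one of $i,l$ points to the other, and it does so with the minus sign. Thus every rim edge with a pointing end is used by one of its ends, and each index uses at most one edge. A nonempty proper set of $k$ rim vertices meets more than $k$ rim edges. So all the indices point, and in the same direction. This is (i).

If no index points, the Gram matrix of the $u_i$ is the Laplacian of an $n$-cycle. Their sum is zero, and $u_1,\dots,u_{n-1}$ form a chain of type $A_{n-1}$. Such a chain involves $n$ coordinates, or possibly three when $n=4$. This is (ii). \done

{\bf III. The Chern classes.} In the proof of Theorem \ref{thm:neck} the order is $h<m_i<r_i<r_{i+1}$ when $\kappa_i=1$, and $h<r_{i+1}<r_i<m_i$ when $\kappa_i=-1$. By Lemma \ref{lem:chord}, up to an overall sign,
$$c_1(J_w)(F_i)=1+\kappa_i+\kappa_i-\kappa_{i+1}-1=K^{+}_\kappa(F_i).$$
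So all the classes $K^+_\kappa$ with $\kappa$ nonconstant occur. Numbering the rim in the other direction gives the classes $K^-_\kappa$.

For the converse, note that $F_i\mapsto 2e_i-e_{i+\epsilon}$ embeds $\La=\La(\Ga_n)$ in $\Z^n$. The quotient $G^\epsilon=\Z^n/\La$ is cyclic of order $2^n-1$, with the $e_i$ mapping to the powers of $2$. It is a subgroup of $H^2(Y_n)=\La^*/\La$, which has odd order $(2^n-1)^2$. The class $K^\epsilon_\kappa$ is the vector $\kappa\in\Z^n$. By binary expansion, the nonconstant $\kappa$ give each nonzero element of $G^\epsilon$ exactly once.

Since the order is odd, two characteristic classes with the same restriction to $Y_n$ differ by an element of $2\La$. Lemma \ref{lem:taut} therefore shows that the first Chern class of a Stein structure on $X_n$ is determined by its restriction. That restriction is nonzero. Otherwise the class would equal its negative and vanish, although $F_i$ has odd square.

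It follows that $G^+\neq G^-$. If they were equal, every nonconstant $\kappa$ would satisfy $K^+_\kappa=K^-_{\kappa'}$ for some $\kappa'$. Comparing signs gives $\kappa'=\kappa$, and then $\kappa_{i+1}=\kappa_{i-1}$ for all $i$. This fails when $\kappa$ has a single negative entry.

Now let $B$ be any rational homology ball with boundary $Y_n$, and let $T(B)$ be the image of $H^2(B)$ in $H^2(Y_n)$. Donaldson's theorem, applied to $X_n^*\cup B$, embeds $\La(\Ga_n^*)$ in $\Z^{2n}$. The group $H^2(X_n^*)$ is torsion-free and maps onto $H^2(Y_n)$, so $T(B)=\Z^{2n}/\La(\Ga_n^*)$. By Lemma \ref{lem:embed} there are at most two possibilities $T_1,T_2$ for this subgroup, both of order $2^n-1$.

The blow-downs already constructed show that $G^\epsilon\subset T_1\cup T_2$. No group is the union of two proper subgroups, so $G^\epsilon$ is $T_1$ or $T_2$. Hence $\{T_1,T_2\}=\{G^+,G^-\}$. If a Stein structure can be blown down, its first Chern class restricts to a nonzero element of some $G^\epsilon$, and so it equals some $K^\epsilon_\kappa$ with $\kappa$ nonconstant. This proves (2).

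{\bf IV. There are no smaller steps.} By (A2), a minimal strong filling of the boundary of $(X_n,J)$ comes from a factorization of $w$ into $M$ right-handed twists about homologically nontrivial curves. It has $b_2=M-2n$. Write the classes of these curves as functions $f_1,\dots,f_M$ on the vertices, as in Lemma \ref{lem:chord}. By (A3), $\sum f_k\otimes f_k$ is the Laplacian of $\Ga_n$. So Lemma \ref{lem:embed} applies to the vectors $(f_1(v),\dots,f_M(v))$, and $b_2$ is $0$ or $n$ when $n\neq4$.

Next consider a symplectic sphere in $X_n$. With one uniform choice of sign, adjunction shows that its class has $\chi=1$. So it is a simple cycle which runs against the order of the vertices along exactly one edge.

A cycle through $h$ must return to $h$ against the order. So such a cycle leaves along a spoke with $\kappa_i=1$, follows the order along the rim, and returns along a spoke with $\kappa_j=-1$. Two of these traverse their common edges in the same direction. Their inner product in $\La$ is nonnegative, and is at least $2$ if they share a spoke. The only other candidate is the rim. It qualifies only if one sign occurs exactly once in $\kappa$, and then all the other cycles share that spoke.

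In a plumbing the inner products are $0$ or $-1$. So a connected plumbing of symplectic spheres in $X_n$ has at most two spheres. By \cite{Lis}, it can be blown down only if it is $(-4)$ or $(-5,-2)$. For $n\neq4$, however, $\Ga_n$ has no cycle of length $2$ or $4$. This proves (3) and completes the proof of Theorem \ref{thm:family}. \done

{\bf V. Closed four-manifolds.} Roberts also remarked that it was unclear how to find his pieces in closed manifolds. The Lefschetz fibrations make this routine.

\begin{cor}
For each $n\geq3$ there is a closed, simply connected, minimal symplectic manifold $Z\supset X_n$ with $b_2^+>1$, whose blow-down $Z'$ is also simply connected, minimal and symplectic. The manifold $Z$ is homeomorphic, but not diffeomorphic, to $Z'\#n\,\overline{\mathbb{C}P}^2$. Every Ozsv\'ath--Szab\'o invariant of $Z'$ equals, up to sign, one of $Z$.
\end{cor}

\pf Let $\Sigma$ be the double of $P$, of genus $g=2n$. The curves in both factorizations (\ref{eq:neck}) are nonseparating in $\Sigma$. Let $\rho=(t_1\cdots t_{2g})^{4g+2}$ be the chain relator. It shows that the inverse of a nonseparating right-handed twist is a product of such twists, so $w^{-1}$ is a product $v$ of them.

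The two factorizations of $w$ turn $wv\rho^k$ into two Lefschetz fibrations $Z$ and $Z'$ over the sphere, and $Z'=(Z-X_n)\cup B$. Both are simply connected, because the curves of $\rho$ normally generate $\pi_1(\Sigma)$. They are minimal, being fiber sums of nontrivial relatively minimal fibrations \cite{Ush}, and they have $b_2^+>1$ for large $k$.

The manifolds $Z$ and $Z'\#n\,\overline{\mathbb{C}P}^2$ have the same Euler characteristic and signature, and $Z$ is odd because it contains $F_i$. So they are homeomorphic, by Freedman's theorem. They are not diffeomorphic, since $Z$ contains no smooth sphere of square $-1$ \cite{Tau}. The last claim is Theorem 2 of \cite{Rob}, which applies because $Y_n$ is an $L$-space and $X_n$ is sleek in the sense of that paper. \done

\note Step 1 of the proof of Theorem \ref{thm:orient} gives a necessary condition for blowing down $X(\Ga)$. There must be an embedding $\La\subset\Z^b$ such that every coset of $\La$ meets $\{0,1\}^b$, while $\La$ itself meets it only in $0$. We do not know whether this condition is sufficient. That would be a symplectic counterpart of the conjecture of Greene and Owens \cite{GO}.

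\appendix

\section{Background on Lefschetz Fibrations}

Let $P$ be a compact planar surface, and let $\phi$ be a mapping class fixing its boundary.

{\bf (A1)} A factorization of $\phi$ into right-handed twists about homologically nontrivial curves defines a Lefschetz fibration over the disc. Its total space is obtained from $P\times D^2$ by attaching $2$-handles along these curves, in successive pages, with framing $-1$ relative to the page. It is a Stein filling of the contact structure supported by $(P,\phi)$, see \cite{AO}, \cite{Pla}. Its first Chern class is represented by the cocycle assigning to each $2$-handle the winding number of its curve, for an embedding of $P$ in the plane \cite{EO}.

{\bf (A2)} Conversely, by C. Wendl's theorem \cite{Wen}, every minimal strong symplectic filling of this contact structure is diffeomorphic to the total space given by some such factorization of $\phi$.

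{\bf (A3)} The mapping class group acts trivially on $H_1(P)$. So the variation map $H_1(P,\partial P)\to H_1(P)$, given by $a\mapsto\phi(a)-a$, is additive under composition. For the twist about $\gamma$ it is $a\mapsto\pm(a\cdot\gamma)\gamma$, with a universal sign. Hence $\sum[\gamma_k]\otimes[\gamma_k]$ is the same for all factorizations of $\phi$ into right-handed twists about curves $\gamma_k$. This is the multiplicity count of \cite{PV}.

\end{document}
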